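\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\mO}{\mathrm{O}}

\title{A short proof that $L(2,1)$- and $L(p,1)$-labeling of trees\\
take linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an $L(p,1)$-labeling of a graph, the vertices receive nonnegative integers
that differ by at least $p$ on adjacent vertices and are distinct on vertices
at distance two. The $L(p,1)$-labeling problem is to minimize the largest
label. Hasunuma, Ishii, Ono and Uno proved that for trees it is solvable in
linear time when $p=2$, and more generally when $p$ is a constant. We give a
short, self-contained proof of their theorem. We show that the dynamic program
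of Chang and Kuo already runs in linear time if each table is stored without
distinguishing interchangeable labels. The reason is local: a vertex that needs
a large table has many descendants within distance four that need almost as
large a table, so such vertices are rare. The proof treats all $p$ at once, and
yields an optimal labeling of an $n$-vertex tree in $\mO(p^5\log(2p)\,n)$ time.
\end{abstract}

\section{Introduction}

Let $p$ and $q$ be positive integers. A map $f$ from the vertices of a graph $G$
to the nonnegative integers is an \emph{$L(p,q)$-labeling} if $|f(x)-f(y)|$ is
at least $p$ whenever $x$ and $y$ are adjacent, and at least $q$ whenever they
are at distance two. It is a \emph{$\lambda$-$L(p,q)$-labeling} if no label
exceeds $\lambda$. The \emph{$L(p,q)$-labeling problem} is to find
$\lambda_{p,q}(G)$, the least $\lambda$ for which such a labeling exists. The
problem models the assignment of frequencies to interfering transmitters, and
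$(p,q)=(2,1)$ is its best studied case; see the surveys \cite{C11,HIOU14}.

\smallskip
\noindent{\bf Related Work:}
Griggs and Yeh \cite{GY92} proved that $L(2,1)$-labeling is NP-hard, and that
a tree $T$ of maximum degree $\Delta\ge 1$ has
$\lambda_{2,1}(T)\in\{\Delta+1,\Delta+2\}$. Chang and Kuo \cite{CK96} decided
between the two values in $\mO(\Delta^{4.5}n)$ time for a tree with $n$
vertices, by dynamic programming and bipartite matching. Chang et al.\
\cite{CKKLY00} carried this over to $L(p,1)$-labeling. There is little room for
further generalization: $L(2,1)$-labeling is NP-hard for treewidth two
\cite{FGK05}, and $L(p,q)$-labeling of trees is NP-hard when $q$ does not divide
$p$ \cite{FGK08}.

Hasunuma, Ishii, Ono and Uno reduced the time for $L(2,1)$-labeling of trees to
$\mO(\min\{n^{1.75},\Delta^{1.5}n\})$ \cite{HIOU09} and then to $\mO(n)$
\cite{HIOU13}, extending the latter bound to every constant $p$. They introduced
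\emph{label compatibility}: labels far from both ends of the range are often
interchangeable, and the \emph{level} of a subtree measures how far is far
enough. Their Level Lemma bounds the level in terms of the size of the subtree,
and is proved by a long case analysis of a minimal counterexample. To obtain
linear time, they preprocess the tree, divide its vertices into five classes,
and give each class its own analysis, using several flow networks. This
algorithm is described as quite involved in \cite{HOS23}, and we know of no
simpler proof of the linear bound.

\smallskip
\noindent{\bf Our Contributions:}
We prove the theorem of \cite{HIOU13} in full, including the construction of an
optimal labeling, with one procedure that is applied to every vertex of the
unmodified tree. The recurrence is that of \cite{CK96}. From \cite{HIOU13} we
take the notions of compatibility and level, and the ideas of exchanging
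compatible labels among siblings and of bundling them in the assignment
problem. No result of these papers is assumed.

The new ingredient is the Branching Lemma, which does not mention sizes of
subtrees. For constant $p$ and $h$, it says that a vertex of level above $h+2p$
has $\Omega(\lambda)$ descendants of level above $h$ \emph{within distance
four}. Its proof is a single greedy relabeling. Since a vertex has at most four
ancestors within that distance, double counting shows that all but
$\mO(n/\lambda^5)$ vertices have constant level. The exceptions are so few that
we can afford to process them naively. This one argument replaces the Level
Lemma, the preprocessing and the five classes. It also shows that the running
time depends polynomially on $p$.

\smallskip
\noindent{\bf Organization of this Paper:}
Section~\ref{sec:pre} fixes notation and recalls the recurrence.
Section~\ref{sec:comp} defines levels, states the Branching Lemma, and computes
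a table in time depending on the levels of the children.
Section~\ref{sec:linear} derives the linear bound. The two relabeling lemmas
stated in Section~\ref{sec:comp} are proved in Section~\ref{sec:proof}, and
Section~\ref{sec:concl} contains some final remarks.

\section{Preliminaries}\label{sec:pre}

\subsection{Definitions and Notations}

The input is a tree $T$ with $n\ge2$ vertices and maximum degree $\Delta$, given
by adjacency lists. Arithmetic on labels and array accesses take unit time. All
constants hidden by $\mO(\cdot)$ below are absolute.

We root $T$ at a leaf $r$, and write $d(v)$ for the degree of $v$, $C(v)$ for
its set of children, and $T(v)$ for the subtree formed by $v$ and its
descendants. A vertex of $T(v)$ at distance $i$ from $v$ lies \emph{$i$ steps
below} $v$. If $u$ is the parent of $v$, then $T(u,v)$ is $T(v)$ together with
$u$ and the edge $(u,v)$. For a subtree $S$, the set of neighbors of $x$ in $S$
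is $N_S(x)$.

Fix positive integers $p$ and $\lambda$. A \emph{label} is an element of
$\{0,\dots,\lambda\}$, and a \emph{labeling} is a $\lambda$-$L(p,1)$-labeling.
A pair $(a,b)$ of labels is \emph{admissible} if $|a-b|\ge p$. Let $W(b)$ be the
set of labels $c$ with $|c-b|<p$; it has at most $2p-1$ elements. An assignment
$f$ of labels to a tree is a labeling if and only if
\begin{equation}\label{eq:local}
\text{for every vertex $x$, the neighbors of $x$ have distinct labels outside
$W(f(x))$.}
\end{equation}
We need only the following weak form of the known bounds \cite{GY92,CKKLY00}:
\begin{equation}\label{eq:range}
\Delta\le\lambda_{p,1}(T)\le\Delta+2p-2 .
\end{equation}
For the lower bound, a vertex and its neighbors need distinct labels. For the
upper bound, label $r$ and its child with $0$ and $p$, and proceed downwards.
Each vertex $v\ne r$ has at most $\Delta-1$ children, and $W(f(v))$ and the
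label of the parent of $v$ exclude at most $2p$ of the $\Delta+2p-1$ labels.

\subsection{Chang and Kuo's Recurrence}

Let $v\ne r$ have parent $u$. For an admissible pair $(a,b)$, put
$\delta_v(a,b)=1$ if $T(u,v)$ has a labeling $f$ with $f(u)=a$ and $f(v)=b$, and
$\delta_v(a,b)=0$ otherwise. We call $\delta_v$ the \emph{table} of $v$. By
(\ref{eq:local}), $\delta_v(a,b)=1$ if and only if
\begin{equation}\label{eq:rec}
\text{there are distinct labels $c_w\notin W(b)\cup\{a\}$, $w\in C(v)$, with
$\delta_w(b,c_w)=1$ for all $w$.}
\end{equation}
This is the recurrence of \cite{CK96,CKKLY00}. The tree $T$ has a labeling
exactly when the table of the child of $r$ contains a $1$.

\section{Label Compatibility and Matching-based Computation of
\boldmath{$\delta$}}\label{sec:comp}

\subsection{Label Compatibility and Levels}

For an integer $h\ge0$, let $L_h$ be the possibly empty set of labels $c$ with
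$h\le c\le\lambda-h$. Write $c\sim_h c'$ if $c=c'$ or $c,c'\in L_h$, and write
$(a,b)\sim_h(a',b')$ if $a\sim_h a'$ and $b\sim_h b'$. These are equivalence
relations, and they become finer as $h$ grows. The next definition merges the
head and neck levels of \cite{HIOU13} into one number.

\begin{definition}
A vertex $v\ne r$ is \emph{$h$-compatible} if $\delta_v(a,b)=\delta_v(a',b')$
for all admissible pairs with $(a,b)\sim_h(a',b')$. The \emph{level} $\ell(v)$
is the least such $h$.
\end{definition}

Thus $v$ is $h$-compatible for every $h\ge\ell(v)$, and $\ell(v)\le\lambda$
because $L_\lambda=\emptyset$. The following two lemmas are proved in
Section~\ref{sec:proof}. The algorithm uses the first, and the second is needed
only to bound its running time.

\begin{lemma}\label{lem:step}
Let $v\neq r$ and $h\ge0$. If all children of $v$ have level at most $h$, then
$\ell(v)\le h+p$.
\end{lemma}

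\begin{lemma}[Branching Lemma]\label{lem:branch}
Let $v\neq r$ and $h\ge0$. If $\ell(v)>h+2p$, then at least
$(\lambda-2h-4p)/(8p)$ vertices of level greater than $h$ lie one to four steps
below $v$.
\end{lemma}

\begin{theorem}\label{thm:rare}
At most $(64p/\lambda)^5\,n$ vertices have level greater than $10p$.
\end{theorem}

\begin{proof}
We may assume $\lambda\ge64p$. Let $n_j$ be the number of vertices of level
greater than $2pj$, and let $0\le j\le4$. By Lemma~\ref{lem:branch} with
$h=2pj\le8p$, each vertex counted by $n_{j+1}$ has at least
$(\lambda-20p)/(8p)\ge\lambda/(16p)$ vertices counted by $n_j$ one to four steps
below it. Any vertex lies one to four steps below at most four vertices. Hence
$n_{j+1}\,\lambda/(16p)\le4n_j$, and so $n_5\le(64p/\lambda)^5n_0$.
\end{proof}

\subsection{Matching-based Computation of \boldmath{$\delta$}}

We say that a vertex $w$ is \emph{processed} if $\ell(w)$ is known and any value
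of $\delta_w$ can be looked up in $\mO(1)$ time. In this subsection, $v\ne r$ is
a vertex whose children are all processed, $h$ is their largest level ($h=0$ if
there are none), and $H=h+p$.

\begin{lemma}\label{lem:entry}
Given an admissible pair $(a,b)$, we can compute $\delta_v(a,b)$, and labels
$c_w$ as in {\rm(\ref{eq:rec})} if they exist, in $\mO(d(v)H^2)$ time.
\end{lemma}

\begin{proof}
Split the labels outside $W(b)\cup\{a\}$ into the set $X$ of those not in $L_h$
and the set $Y$ of those in $L_h$. Then $|X|\le2h$, and $Y$ is a union of at
most three intervals. Call a child $w$ \emph{free} if $\delta_w(b,c)=1$ for some
$c\in Y$. As $w$ is $h$-compatible, this then holds for every $c\in Y$, so one
lookup tells whether $w$ is free.

Let $B$ be the bipartite graph on $C(v)$ and $X$ that joins $w$ to $c$ when
$\delta_w(b,c)=1$. Condition (\ref{eq:rec}) holds if and only if $B$ has a
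matching that covers all non-free children and leaves at most $|Y|$ children
uncovered. Indeed, the uncovered children are those that receive labels from
$Y$, and for free children any distinct labels of $Y$ will do.

To find such a matching, we use the standard method of augmenting paths. First
compute a maximum matching between the non-free children and $X$. If it misses a
non-free child, then $\delta_v(a,b)=0$. Otherwise augment it to a maximum
matching of $B$. Augmentation never uncovers a vertex, so it only remains to
compare the number of uncovered children with $|Y|$. There are at most
$|X|\le2h$ augmentations in all, and each search for an augmenting path takes
$\mO(d(v)H)$ time.
\end{proof}

\begin{lemma}\label{lem:table}
The vertex $v$ can be processed in $\mO(d(v)H^4)$ time.
\end{lemma}

\begin{proof}
Using Lemma~\ref{lem:entry}, compute and store $\delta_v$ on the $\mO(H^2)$
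admissible pairs of labels $c$ with $\min\{c,\lambda-c\}\le H$. To look up an
arbitrary admissible pair, replace its smaller label by $H$ if that label lies
in $L_H$, and its larger label by $\lambda-H$ if that label lies in $L_H$. The
difference of the two labels does not decrease, so we obtain a stored pair. It
is $\sim_H$-equivalent to the given pair, and has the same value because
$\ell(v)\le H$ by Lemma~\ref{lem:step}.

Consequently, for $k\le H$, the vertex $v$ is $k$-compatible if and only if the
stored values are constant on each $\sim_k$-class of pairs. One pass over the
stored pairs checks this. Trying $k=0,\dots,H$ determines $\ell(v)$ in
$\mO(H^3)$ time.
\end{proof}

\section{A Linear Time Algorithm and its Analysis}\label{sec:linear}

Algorithm~\ref{alg:main} evaluates the recurrence from the leaves to the root,
and then reads off a labeling from the root to the leaves.

\begin{algorithm}[htb]
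\caption{{\sc Label}$(T,p,\lambda)$}\label{alg:main}
\begin{algorithmic}[1]
\STATE If $\lambda<\Delta$, answer ``No'' and stop.
\STATE Process every vertex $v\ne r$ by Lemma~\ref{lem:table}, children before
parents.
\STATE Let $s$ be the child of $r$. If no stored value of $\delta_s$ is $1$,
answer ``No'' and stop. Otherwise let $(f(r),f(s))$ be a stored pair of value
$1$.
\STATE For every vertex $v\ne r$, parents before children, label the children of
$v$ by applying Lemma~\ref{lem:entry} to $(f(u),f(v))$, where $u$ is the parent
of $v$. Return $f$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:decide}
Given a tree $T$ and positive integers $p$ and $\lambda$,
Algorithm~\ref{alg:main} finds a $\lambda$-$L(p,1)$-labeling of $T$, or
correctly reports that none exists, in $\mO(p^5n)$ time.
\end{theorem}

\begin{proof}
The negative answers are correct by (\ref{eq:range}) and because every value of
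$\delta_s$ equals a stored value. Step~4 maintains $\delta_v(f(u),f(v))=1$ by
(\ref{eq:rec}), so it never fails, and its output satisfies (\ref{eq:local}).

Let $h_v$ be the largest level of a child of $v$, or $0$ if $v$ has no child.
Steps 2--4 spend $\mO(d(v)(h_v+p)^4)$ time on $v$. The vertices with
$h_v\le10p$ therefore cost $\mO(p^4\sum_v d(v))=\mO(p^4n)$ together. Every other
vertex is the parent of a vertex of level greater than $10p$, so by
Theorem~\ref{thm:rare} there are at most $(64p/\lambda)^5n$ of them. Each costs
$\mO(\lambda^5)$, since $d(v)\le\Delta\le\lambda$ and $p<h_v\le\lambda$. Their
total cost is $\mO(p^5n)$.
\end{proof}

By (\ref{eq:range}), $\lambda_{p,1}(T)$ is one of $2p-1$ consecutive integers.
Binary search among them with Theorem~\ref{thm:decide} gives the main result.

\begin{theorem}\label{thm:main}
For a tree $T$ with $n$ vertices, $\lambda_{p,1}(T)$ and an optimal
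$L(p,1)$-labeling can be computed in $\mO(p^5\log(2p)\,n)$ time. In particular,
the $L(2,1)$-labeling problem, and the $L(p,1)$-labeling problem for each
constant $p$, are solvable in linear time on trees.
\end{theorem}

\section{Proof of the Branching Lemma}\label{sec:proof}

Throughout this section, $v\ne r$, $u$ is the parent of $v$, and $h\ge0$.
Lemmas~\ref{lem:step} and~\ref{lem:branch} both follow from the next lemma. It
lets us relabel the top of a tree while ignoring the branches of low level.

\begin{lemma}\label{lem:ext}
Let $f$ be a labeling of $T(u,v)$, and let $S$ be a subtree of $T(u,v)$
containing $u$ and $v$. Let $g$ be a labeling of $S$ with
$g(x)\sim_{h+p}f(x)$ for every vertex $x$ of $S$. Suppose that every vertex
$x\ne u$ of $S$ satisfies at least one of the following:
\begin{enumerate}
\item[{\rm(i)}] $g$ agrees with $f$ on $x$ and on $N_S(x)$;
\item[{\rm(ii)}] every child of $x$ outside $S$ has level at most $h$.
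\end{enumerate}
Then $g$ extends to a labeling of $T(u,v)$.
\end{lemma}

\begin{proof}
Fix a vertex $x\ne u$ of $S$, and put
\[
F=W(f(x))\cup f(N_S(x)),\qquad G=W(g(x))\cup g(N_S(x)).
\]
The children $w$ of $x$ outside $S$ have distinct labels $f(w)\notin F$, with
$\delta_w(f(x),f(w))=1$. It suffices to find for them distinct labels
$c_w\notin G$ with $\delta_w(g(x),c_w)=1$. We can then label each $T(w)$ as this
table entry promises, and once this is done for all $x$, condition
(\ref{eq:local}) holds at every vertex.

In case (i), take $c_w=f(w)$. In case (ii), observe that either $f(x)=g(x)$, or
both labels lie in $L_{h+p}$ and then $W(f(x))$ and $W(g(x))$ are subsets of
$L_h$ of size $2p-1$. Also $f(y)\sim_h g(y)$ for each $y\in N_S(x)$. Hence
$F\setminus L_h=G\setminus L_h$. Moreover, (\ref{eq:local}) for $f$ and for $g$
gives
\[
|F|=|W(f(x))|+|N_S(x)|=|W(g(x))|+|N_S(x)|=|G|.
\]
So some permutation $\pi$ of the labels fixes every label outside $L_h$ and maps
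$F$ onto $G$. The labels $c_w=\pi(f(w))$ are distinct and lie outside $G$. In
particular $(g(x),c_w)$ is admissible. It is $\sim_h$-equivalent to
$(f(x),f(w))$, and $\ell(w)\le h$, so $\delta_w(g(x),c_w)=1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $(a,b)\sim_{h+p}(a',b')$ be admissible pairs. Suppose that $f$ is a labeling
of $T(u,v)$ with $f(u)=a$ and $f(v)=b$. Lemma~\ref{lem:ext}, with $S$ the edge
$(u,v)$ and $(g(u),g(v))=(a',b')$, gives $\delta_v(a',b')=1$. By symmetry,
$\delta_v(a,b)=\delta_v(a',b')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:branch}]
Let $m$ be the number of vertices of level greater than $h$ that lie one to four
steps below $v$. We assume $m<(\lambda-2h-4p)/(8p)$, which gives
\begin{equation}\label{eq:room}
2p(4m+1)<\lambda-2h-2p<|L_{h+p}|,
\end{equation}
and prove that $v$ is $(h+2p)$-compatible. Let $(a,b)\sim_{h+2p}(a',b')$ be
admissible pairs, and let $f$ be a labeling of $T(u,v)$ with $f(u)=a$ and
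$f(v)=b$. By symmetry, it is enough to show that $\delta_v(a',b')=1$.

Let $S$ be the union of the edge $(u,v)$ and the paths from $v$ to those $m$
vertices. It has at most $4m+2$ vertices. Let $R$ be the set of vertices $x$ of
$S$ that lie one or two steps below $v$ and have $f(x)\in L_{h+p}$. Put
$g(u)=a'$ and $g(v)=b'$, and put $g=f$ on the other vertices of $S$ outside $R$.
Then give the vertices of $R$, one at a time, a label in $L_{h+p}$ that differs
by at least $p$ from all values of $g$ defined so far. This is possible by
(\ref{eq:room}), since each of the at most $4m+1$ earlier values excludes fewer
than $2p$ labels. By construction, $g(x)\sim_{h+p}f(x)$ throughout $S$.

We check that $g$ is a labeling of $S$. Let $x$ and $y$ be vertices of $S$ at
distance one or two. Their constraint is satisfied if one of them is in $R$, if
$\{x,y\}=\{u,v\}$, or if both keep their labels from $f$. In the remaining case
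one of them, say $x$, is $u$ or $v$ and has changed its label, so
$g(x)\in L_{h+2p}$. The other vertex $y$ lies one or two steps below $v$ and is
not in $R$, so $g(y)=f(y)\notin L_{h+p}$. Hence $|g(x)-g(y)|>p$.

Finally, let $x\ne u$ be a vertex of $S$. If $x$ lies at most three steps below
$v$, then its children of level greater than $h$ belong to $S$, so condition
(ii) of Lemma~\ref{lem:ext} holds. Otherwise $x$ lies four steps below $v$, and
its only neighbor in $S$ is its parent. Neither of the two has changed its
label, so condition (i) holds. Thus $g$ extends to $T(u,v)$, and
$\delta_v(a',b')=1$.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

The proof is short because the Branching Lemma is local. A bound on the level in
terms of $|T(v)|$ allows every vertex of a long path above a large subtree to
have high level, and such paths are the reason for three of the five vertex
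classes in \cite{HIOU13}. Theorem~\ref{thm:rare} shows that vertices of high
level are rare regardless of the shape of the tree, so these paths need no
separate treatment. We have not optimized the constants or the exponent of $p$,
and our argument does not decide whether $\mO(n)$ time is possible when $p$ is
part of the input.

\end{document}
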